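\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{dfn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inte}{\operatorname{int}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Mellin transforms of rational functions and of test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nilsson and Passare that the Mellin transform of $1/f$, for a completely non-vanishing Laurent polynomial $f$, is an entire function times one gamma factor for each facet of the Newton polytope. A change of variables turns the transform into a beta integral over the polytope. By averaging over small displacements of the facets we then express it as the Mellin transform of a test function with one variable for each facet. Both the convergence and the meromorphic continuation can be read off from this formula.
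\end{abstract}

\maketitle

\section{Introduction}

\noindent The Mellin transform
$$M_h(s)=\int_0^\infty h(z)\,z^s\,\frac{dz}{z}$$
is easiest to understand when $h$ is the restriction of a test function, that is, of a smooth function on $\R$ with compact support. An integration by parts then gives
$$\frac{M_h(s)}{\Gamma(s)}=-\frac{M_{h'}(s+1)}{\Gamma(s+1)}\,,$$
and by repeating it one obtains the classical fact that $M_h/\Gamma$ is entire, see \cite[Ch.~I, \S3]{GS}. For a test function of $N$ variables the same computation produces $N$ gamma factors.

\smallskip
Nilsson and Passare \cite{NP} discovered a similar behavior for rational functions $1/f$ of $n$ variables, with one gamma factor for each facet of the Newton polytope of $f$. Our purpose is to show that their theorem is an instance of the classical fact. The mechanism is visible already for $n=1$.

\bigskip
\noindent\textbf{Example 1.} Let $f(z)=a_0+\ldots+a_qz^q$, with $q\ge1$ and $a_0a_q\neq0$, have no positive roots. The form $F(t)=\sum a_jt_1^jt_2^{q-j}$ then has no zeros in the closed first quadrant except the origin. For any $r>0$ the quotient $z=t_1/t_2$ maps the segment $t_1+t_2=r$ of the open quadrant onto the positive axis, so for $0<\Re s<q$ we have
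$$M_{1/f}(s)=\int_0^r t_1^{s}\,t_2^{q-s}\,\frac{t_1+t_2}{F(t)}\,\frac{dt_1}{t_1t_2}\,,\qquad t_2=r-t_1\,.$$
The left hand side does not depend on $r$. We may therefore average over $r$, against a test function $w$ supported in $(0,\infty)$ and with integral one, and this gives
$$M_{1/f}(s)=\int_0^\infty\!\!\!\int_0^\infty t_1^{s}\,t_2^{q-s}\,\Bigl[\frac{(t_1+t_2)\,w(t_1+t_2)}{F(t)}\Bigr]\,\frac{dt_1dt_2}{t_1t_2}\,.$$
The function in brackets is smooth and compactly supported on the closed quadrant. Hence $M_{1/f}(s)$ is an entire function times $\Gamma(s)\Gamma(q-s)$.

\bigskip
We shall see that the same two steps work in any dimension, with the Newton polytope in place of the segment. They yield Theorems~1 and~2 of \cite{NP}, on convergence and on continuation, in full generality and from a single formula.

\smallskip
In \cite{NP} the convergence comes from an estimate on a family of cones, proved by induction on the dimension. A second induction then follows the Newton polytopes of the numerators created by repeated integration by parts. Other proofs of convergence use toric compactifications \cite{S}, tropical approximation \cite{Bo} or, for positive coefficients, the normal fan \cite{MMT}, while the continuations in \cite{BFP}, \cite{S} and \cite{P} are versions of the second induction. Closest in spirit to our argument is the sector decomposition of Kaneko and Ueda \cite{KU}, which leads to a sum of integrals of monomials times smooth functions over cubes. To get the right gamma factors that way, one triangulates the normal fan without adding rays and continues each sector integral separately. The proof below needs neither induction, and it uses no fan, no subdivision and no estimate at infinity. All we need to know about the polytope is its description by inequalities.
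\bigskip

\section{Newton polytopes and facet variables}

\noindent We fix a Laurent polynomial
$$f(z)=\sum_{\alpha\in A}a_\alpha z^\alpha\,,\qquad a_\alpha\in\C\setminus\{0\}\,,$$
with $A\subset\Z^n$ finite, and we assume that its Newton polytope $\Delta=\operatorname{conv}(A)$ has dimension $n$. Let $\mu_1,\ldots,\mu_N\in\Z^n$ be the primitive inward normals of the facets, so that
\begin{equation}\label{facets}
\Delta=\bigl\{\,y\in\R^n\,;\ \ell_k(y)\ge0\ \text{for all } k\,\bigr\}\,,\qquad \ell_k(y)=\langle\mu_k,y\rangle-\nu_k\,,
\end{equation}
with $\nu_k\in\Z$. We write $\ell=(\ell_1,\ldots,\ell_N)$ and $\R_+=(0,\infty)$, and we abbreviate $dz_1\cdots dz_n/(z_1\cdots z_n)$ to $dz/z$.

\smallskip
Now introduce one variable $t_k$ for each facet, and define a monomial mapping $\pi\colon\R^N_+\to\R^n_+$ and a function $F$ by
$$\pi_j(t)=\prod_{k=1}^Nt_k^{\mu_{kj}}\,,\qquad F(t)=\sum_{\alpha\in A}a_\alpha\,t^{\ell(\alpha)}\,.$$
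Every $\ell_k(\alpha)$ is a non-negative integer, so $F$ is an ordinary polynomial. For $s\in\C^n$ and $t\in\R^N_+$ we have $\pi(t)^s=t^\nu\,t^{\ell(s)}$, and hence $f(\pi(t))=t^\nu F(t)$. Wherever the denominators are non-zero it follows that
\begin{equation}\label{homog}
\frac{z^s}{f(z)}=\frac{t^{\ell(s)}}{F(t)}\,,\qquad z=\pi(t)\,.
\end{equation}

\smallskip
The hypothesis on $f$ will be the one introduced in \cite{NP}.

\begin{dfn}
We call $f$ \emph{completely non-vanishing} on $\R^n_+$ if none of the truncations $f_Q=\sum_{\alpha\in A\cap Q}a_\alpha z^\alpha$ has a zero in $\R^n_+$. Here $Q$ runs over the non-empty faces of $\Delta$, including $\Delta$ itself.
\end{dfn}

\begin{pro}\label{nonzero}
If $f$ is completely non-vanishing on $\R^n_+$, then $F$ has no zeros on the compact set $\ell(\Delta)\subset\R^N$.
\end{pro}

\begin{proof}
Let $t=\ell(y)$ with $y\in\Delta$. The equations $\ell_k=0$, for those $k$ with $t_k=0$, cut out a face $Q$ that contains $y$. Let $u\in\R^N_+$ be obtained from $t$ by changing each zero coordinate to $1$. Then $t^{\ell(\alpha)}$ equals $u^{\ell(\alpha)}$ for $\alpha\in A\cap Q$ and vanishes for all other $\alpha\in A$. Thus $F(t)=u^{-\nu}f_Q(\pi(u))\neq0$.
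\end{proof}

Next we need a substitute for the segments in Example~1. For $b\in[0,\infty)^N$ we push the facets inwards and obtain the open convex set
$$D_b=\bigl\{\,y\in\R^n\,;\ \ell(y)-b\in\R^N_+\,\bigr\}\subset\Delta\,.$$

\begin{pro}\label{change}
If $D_b$ is non-empty, then $z=\pi(t)$, with $t=t(y)=\ell(y)-b$, defines a diffeomorphism from $D_b$ onto $\R^n_+$. Moreover,
$$\frac{dz}{z}=\frac{J(t)}{t_1\cdots t_N}\,dy\,,$$
where $J$ is a polynomial that does not depend on $b$.
\end{pro}

\begin{proof}
In the coordinates $x_j=\log z_j$ the mapping is $y\mapsto\sum_k\mu_k\log t_k$. Its Jacobian matrix $\sum_k\mu_k\mu_k^T/t_k$ is positive definite, because the $\mu_k$ span $\R^n$. By the Cauchy--Binet formula the determinant has the stated form, with
$$J(t)=\sum_{|I|=n}\bigl(\det(\mu_k)_{k\in I}\bigr)^2\,\prod_{k\notin I}t_k\,.$$

It remains to see that each $x\in\R^n$ has exactly one preimage. The preimages are the critical points in $D_b$ of the function
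$$G(y)=\sum_{k=1}^N(t_k\log t_k-t_k)-\langle x,y\rangle\,.$$
The Hessian of $G$ is the matrix above, so $G$ is strictly convex and has at most one critical point. On the other hand, $G$ extends continuously to the compact closure of $D_b$ and attains a minimum there. If $y$ is a boundary point and $y'\in D_b$, then
$$\frac{d}{d\tau}\,G\bigl(y+\tau(y'-y)\bigr)=\Bigl(\sum_{k\,:\,t_k(y)=0}t_k(y')\Bigr)\log\tau+O(1)\longrightarrow-\infty$$
as $\tau\to0^+$. So the minimum is not attained on the boundary, and it provides the required critical point.
\end{proof}

\noindent{\bf Remark.}\ The material in this section is familiar from toric geometry. The polynomial $F$ is the homogenization of $f$ in the coordinates of Cox \cite{C}, which were applied to Mellin transforms in \cite{S}. The functions $y\mapsto\ell(y)^{\ell(\alpha)}$ are the toric B\'ezier functions of Krasauskas \cite{K}. The bijectivity in Proposition~\ref{change} is a form of Birch's theorem \cite{Bi}, proved here by the usual convexity argument, and $G$ is essentially the potential of Guillemin \cite{G}.
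\bigskip

\section{Mellin transforms and test functions}

\noindent The object of study is the integral
\begin{equation}\label{mellin}
M_{1/f}(s)=\int_{\R^n_+}\frac{z^s}{f(z)}\,\frac{dz}{z}\,.
\end{equation}
Our first result contains the convergence theorem \cite[Theorem~1]{NP}, together with the formula from which the continuation will follow.

\begin{thm}\label{test}
Let $f$ be completely non-vanishing on $\R^n_+$, with $\dim\Delta=n$. Then \eqref{mellin} converges absolutely and is analytic for $\Re s\in\inte\Delta$, and there is a test function $\varphi\in C_c^\infty(\R^N)$ such that for all these $s$
\begin{equation}\label{main}
M_{1/f}(s)=\int_{\R^N_+}t^{\ell(s)}\,\varphi(t)\,\frac{dt}{t}\,.
\end{equation}
\end{thm}

\noindent An example will show why the proof lets the facets move.

\bigskip
\noindent\textbf{Example 2.} With $b=0$, Proposition~\ref{change} and \eqref{homog} turn \eqref{mellin} into the beta integral
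\begin{equation}\label{beta}
\int_\Delta\ \prod_{k=1}^N\ell_k(y)^{\ell_k(s)-1}\,\frac{J(\ell(y))}{F(\ell(y))}\,dy\,.
\end{equation}
Take $f=(1+z_1)(1+z_2)+z_3$. Then $\Delta$ is a pyramid over a square, and
$$\ell(y)=(y_1,\,y_2,\,y_3,\,1-y_1-y_3,\,1-y_2-y_3)\,,\qquad F(t)=(t_1+t_4)(t_2+t_5)+t_3\,.$$
The denominator $F(\ell(y))=(1-y_3)^2+y_3$ is positive on the closed pyramid, so the only singular factors in \eqref{beta} are the powers of the $\ell_k(y)$. Four of these functions vanish at the apex. They satisfy $\ell_1+\ell_4=\ell_2+\ell_5$, so we cannot integrate by parts in one of them while keeping the others fixed. Once we integrate over $b$ as well, all five quantities $t_k=\ell_k(y)-b_k$ become independent variables.
\bigskip

\begin{proof}[Proof of Theorem~\ref{test}]
By Proposition~\ref{nonzero} the compact set $\ell(\Delta)$ has an open neighborhood $U\subset\R^N$ on which $F\neq0$. Choose $\varepsilon>0$ so small that, for all $b\in[0,\varepsilon]^N$, the set $D_b$ is non-empty and $\ell(\Delta)-b\subset U$. Take a test function $\rho\ge0$ with integral one and with support in $[0,\varepsilon]^N$, and put
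$$\chi(t)=J(t)\int_\Delta\rho\bigl(\ell(y)-t\bigr)\,dy\,.$$
This function is smooth on $\R^N$, and its support lies in the compact subset $\ell(\Delta)-[0,\varepsilon]^N$ of $U$. Therefore $\varphi=\chi/F$, extended by zero outside $U$, is a test function.

\smallskip
Let $h\ge0$ be continuous on $\R^n_+$. Set $H(t)=h(\pi(t))J(t)/(t_1\cdots t_N)$ for $t\in\R^N_+$, and $H(t)=0$ for all other $t\in\R^N$. Proposition~\ref{change} says that
$$\int_{\R^n_+}h(z)\,\frac{dz}{z}=\int_\Delta H\bigl(\ell(y)-b\bigr)\,dy\,,\qquad b\in[0,\varepsilon]^N\,.$$
We multiply by $\rho(b)$ and integrate over $b$. On the right we change the order of integration, which is allowed since the integrand is non-negative, and for each fixed $y$ we substitute $t=\ell(y)-b$. The result is
\begin{equation}\label{average}
\int_{\R^n_+}h(z)\,\frac{dz}{z}=\int_\Delta\int_{\R^N}H(t)\,\rho\bigl(\ell(y)-t\bigr)\,dt\,dy=\int_{\R^N_+}h(\pi(t))\,\chi(t)\,\frac{dt}{t}\,.
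\end{equation}
By linearity \eqref{average} also holds for any complex continuous $h$ for which the last integral converges absolutely, and then so does the first.

\smallskip
Now take $h(z)=z^s/f(z)$. By \eqref{homog} the last integral in \eqref{average} is the one in \eqref{main}. Since $\varphi$ is bounded and has compact support, this integral converges absolutely, and is analytic in $s$, when all $\Re\ell_k(s)>0$. That is precisely the condition $\Re s\in\inte\Delta$.
\end{proof}
\smallskip

We can now deduce the main theorem of Nilsson and Passare \cite[Theorem~2]{NP}.

\begin{thm}\label{cont}
Let $f$ be completely non-vanishing on $\R^n_+$, with $\dim\Delta=n$, and let $\mu_k$, $\nu_k$ be as in \eqref{facets}. Then there is an entire function $\Phi$ such that
$$M_{1/f}(s)=\Phi(s)\prod_{k=1}^N\Gamma\bigl(\langle\mu_k,s\rangle-\nu_k\bigr)$$
for $\Re s\in\inte\Delta$. The right hand side continues $M_{1/f}$ meromorphically to $\C^n$.
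\end{thm}

\begin{proof}
With $\varphi$ from Theorem~\ref{test} and $\partial_k=\partial/\partial t_k$, we define for $m=0,1,2,\ldots$
\begin{equation}\label{phi}
\Phi_m(s)=(-1)^{mN}\int_{\R^N_+}(\partial_1\cdots\partial_N)^m\varphi(t)\,\prod_{k=1}^N\frac{t_k^{\ell_k(s)+m-1}}{\Gamma(\ell_k(s)+m)}\,dt\,.
\end{equation}
This function is analytic in the tube $T_m$ where all $\Re\ell_k(s)>-m$. For $\Re\lambda>0$ the function $t_k^{\lambda-1}/\Gamma(\lambda)$ has the primitive $t_k^\lambda/\Gamma(\lambda+1)$, which vanishes at $t_k=0$. One integration by parts in each variable therefore gives $\Phi_m=\Phi_{m+1}$ on $T_m$, without boundary terms. The tubes $T_m$ increase to $\C^n$, so the $\Phi_m$ fit together to an entire function $\Phi$. Finally, \eqref{main} says that $M_{1/f}(s)=\Phi_0(s)\prod_k\Gamma(\ell_k(s))$ on $T_0$.
\end{proof}

\noindent{\bf Remark.}\ A numerator $g=\sum c_\beta z^\beta$ is handled as in \cite{NP}, by interpreting $M_{g/f}(s)$ as the meromorphic function $\sum c_\beta M_{1/f}(s+\beta)$.
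\smallskip

\noindent{\bf Remark.}\ Integrals over a polytope with kernels like the one in \eqref{beta} occur in the spectral theory of toric varieties \cite{BGU}, and independent displacement of the facets is a standard device in Euler--Maclaurin formulas \cite{PK}. The identity \eqref{average} is a finite-dimensional case of the Faddeev--Popov method \cite{FP}, in which one integrates over a slice of a group action, here with an average taken over the slice. We have not seen the representation \eqref{main}, or the resulting proof of Theorem~\ref{cont}, in the literature.
\bigskip

\section{Two extensions}

\noindent The function $\chi$ depends on $f$ only through $\Delta$ and the choice of $\varepsilon$. This makes it easy to add parameters, and we give two instances. Neither is needed for the proofs above.

\smallskip
First let the coefficients $a=\{a_\alpha\}$ vary in a small ball $B$ around their given values. Then $F$ remains zero-free on the compact set $\ell(\Delta)-[0,\varepsilon]^N$. By Proposition~\ref{change} with $b=0$ the polynomial $f$ remains zero-free on $\R^n_+$, and \eqref{main} holds throughout $B$ with $\varphi=\chi/F$ and one fixed $\chi$. Formula \eqref{phi} now shows that $\Phi$ is jointly analytic on $B\times\C^n$. This is the starting point for the study of $\Phi$ as an $A$-hypergeometric function in \cite[\S6]{NP}.

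\smallskip
Secondly, we recover the theorem of Berkesch, Forsg{\aa}rd and Passare \cite{BFP} on products of complex powers.

\begin{thm}
Let $f_1,\ldots,f_r$ be completely non-vanishing on $\R^n_+$, and fix a continuous logarithm of each of them there. Suppose that the Newton polytope $\Delta$ of $f=f_1\cdots f_r$ has dimension $n$, with normals $\mu_k$ as in \eqref{facets}. Let $\nu^i_k$ be the minimum of $\langle\mu_k,\cdot\,\rangle$ on the Newton polytope of $f_i$, and put $\lambda_k=\langle\mu_k,s\rangle-\sum_ip_i\nu^i_k$. Then
$$\int_{\R^n_+}\frac{z^s}{f_1(z)^{p_1}\cdots f_r(z)^{p_r}}\,\frac{dz}{z}$$
converges absolutely when all $\Re\lambda_k>0$, and there it equals $\prod_k\Gamma(\lambda_k)$ times an entire function of $(s,p)\in\C^{n+r}$.
\end{thm}

\begin{proof}
The part of $f$ on whose exponents a given linear form is minimal is the product of the corresponding parts of the $f_i$. Hence $f$ is completely non-vanishing, and $\nu=\nu^1+\ldots+\nu^r$. The polynomials $F_i(t)=t^{-\nu^i}f_i(\pi(t))$ thus have product $F$.

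Since $\ell(\Delta)$ is compact and convex, we may take $U$ convex in the proof of Theorem~\ref{test}. Each $F_i$ then has a smooth logarithm on $U$. As $U\cap\R^N_+$ is connected, we can normalize it so that
$$\log f_i(\pi(t))=\log F_i(t)+\sum_k\nu^i_k\log t_k\,,\qquad t\in U\cap\R^N_+\,.$$
When all $\Re\lambda_k>0$, it follows from \eqref{average} that our integral converges absolutely and equals
$$\int_{\R^N_+}t^\lambda\,\varphi_p(t)\,\frac{dt}{t}\,,\qquad\varphi_p=\chi\,F_1^{-p_1}\cdots F_r^{-p_r}\,.$$
The test functions $\varphi_p$ have a common compact support, and all their derivatives in $t$ are continuous in $(t,p)$ and entire in $p$. So the proof of Theorem~\ref{cont} applies, with $\lambda_k$ and $\varphi_p$ in place of $\ell_k(s)$ and $\varphi$.
\end{proof}

\end{document}
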